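\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathptmx}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{restated}{Theorem \ref{thm:main}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\tuple}[1]{\langle #1 \rangle}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bba}{\mathbb{A}}
\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\rcastar}{\mathsf{RCA}^*_0}
\newcommand{\wklstar}{\mathsf{WKL}^*_0}
\newcommand{\m}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\res}{\mathord{\upharpoonright}}

\title{A short proof that categoricity for the natural numbers
implies $\Sigma^0_1$ induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
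Ko{\l}odziejczyk and Yokoyama [Ann.\ Pure Appl.\ Logic 166 (2015), 219--231]
proved that if a second-order sentence holds of the natural numbers provably in
$\wklstar$, then the assertion that all its models are in bijection with $\bbn$
yields $\Sigma^0_1$ induction over $\rcastar$. We give a short self-contained
proof of their theorem.

Earlier arguments pass through the coded subsets of a cut. They need one theorem
to show that certain sets are coded and another to show that the coded sets
satisfy $\wklstar$. We use neither, and obtain weak K\"onig's lemma directly from
one instance of $\Sigma^0_1$ collection. We also replace the case analysis that
produces the cut by a minimality argument.
\end{abstract}

Simpson and Yokoyama \cite{SY} measured the axiomatic strength of Dedekind's
categoricity theorem for $\tuple{\bbn,S,0}$ and of several of its variants. Their
base theory was $\rcastar$, the weakening of $\rca$ due to Simpson and Smith
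\cite{SS}, which has exponentiation but only bounded induction. Every
categoricity theorem they examined turned out to bring back $\Sigma^0_1$
induction, and they asked whether some other axioms for the natural numbers would
avoid this. For a single axiom, the problem is as follows.

\begin{question}
Is there a second-order sentence which, provably in $\rcastar$, is true in
$\tuple{\bbn,S,0}$ and has no other model up to isomorphism?
\end{question}

Here the second-order quantifiers range over all relations on the structure that
exist according to the ambient theory. Ko{\l}odziejczyk and Yokoyama showed that
there is no such sentence, even if one only wants to determine the size of the
model.

\begin{theorem}[{\cite[Theorem 1]{KY}}]\label{thm:main}
Suppose that $\psi$ is a second-order sentence whose nonlogical symbols are a
unary function symbol $f$ and a constant $c$, and that
``$\tuple{\bbn,S,0}\models\psi$'' is a theorem of $\wklstar$. Then $\rca$ follows
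from $\rcastar$ together with the statement ``whenever
$\tuple{A,f,c}\models\psi$, the set $A$ is in bijection with $\bbn$''.
\end{theorem}

The proof in \cite{KY} starts from a model of $\rcastar$ in which $\Sigma^0_1$
induction fails, and finds inside it a model of $\psi$ that is too small. It has
three main steps.
\begin{itemize}
\item[(i)] Some proper $\Sigma^0_1$-definable cut $J$ is closed under
exponentiation. This is proved by distinguishing four cases \cite[Lemma 9]{KY}.
The cut is not a set of the model, but it has a copy $A$ which is.
\item[(ii)] The subsets of $A$ in the model correspond to the \emph{coded}
subsets of $J$, that is, to the intersections of $J$ with finite sets of the
model \cite[Lemma 7(c)]{KY}. This uses a reduction to countable models and the
theorem that these can be expanded to models of $\wklstar$
\cite[Theorem 4.6]{SS}.
\item[(iii)] The cut $J$ with its coded subsets satisfies $\wklstar$
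\cite[Theorem 4.8]{SS}.
\end{itemize}
Later work on Ramsey theory over $\rcastar$ (\cite{KKY}, \cite[Section 3]{FKK})
obtains (ii) more quickly from the coding lemma of Chong and Mourad \cite{CM}.
The simplest proof of Theorem \ref{thm:main} that we can assemble from the
literature thus consists of (i), the coding lemma and (iii). See \cite{KS} for a
recent use of this combination.

Our main observation is that the coded sets can be left out. We equip $J$ with
those subsets $Y$ for which both $Y$ and $J\setminus Y$ are
$\Sigma^0_1$-definable. These visibly correspond to the subsets of $A$, so step
(ii) disappears. Nor does its difficulty move to step (iii): for these sets,
comprehension holds almost by definition, induction is inherited, and weak
K\"onig's lemma takes one application of collection. In place of the cases in
(i), we show that if the required cut does not exist, then the domain of the
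tower function is the least $\Sigma^0_1$-definable cut, which forces it to be the
whole model. Apart from $\Sigma^0_1$ collection, whose brief proof we recall, the
argument uses only elementary facts about finite sets and sequences.

The overall strategy, the copy $A$ and the auxiliary cuts in Lemma \ref{lem:cut}
all come from \cite{KY}. The subsets of $J$ that we use are those considered by
Chong and Mourad. Using collection to find one finite object that works at every
stage of a cut is a known device, which also proves their lemma and appears in
the proof of \cite[Theorem 2.1]{FKWY}. Reading a branch off a string longer than
the cut is familiar from the theory of Scott sets. The last part of the proof of
Lemma \ref{lem:cut} is an instance of the fact, noted in \cite[Section 2]{Kow},
that a least $\Sigma^0_1$-definable cut satisfies $\mathrm{I}\Sigma_1$. Finally,
\cite{FKWY} also credits statement (i) to H\'ajek \cite[Theorem 2.4]{Haj}, whose
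proof we have not seen.

Section 1 fixes conventions. In Section 2, we turn a proper
$\Sigma^0_1$-definable cut closed under exponentiation into a small model of
$\wklstar$. Section 3 contains the minimality argument and the proof of Theorem
\ref{thm:main}.

\section{Preliminaries}

General references are \cite{Sim} for second-order arithmetic and \cite{HP} for
the treatment of finite sets and sequences in weak theories. Our language of
second-order arithmetic has a symbol for exponentiation. Bounded formulas and
$\Sigma^0_1$ formulas may contain this symbol, as well as number and set
parameters. The axioms of $\rcastar$ are the basic axioms for the operations and
the ordering, which are universal, together with induction for bounded formulas
and $\Delta^0_1$ comprehension. Adding $\Sigma^0_1$ induction gives $\rca$.
Adding instead weak K\"onig's lemma, which says that a binary tree with nodes of
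every length has a branch, gives $\wklstar$.

Throughout, $\m=\tuple{M,\X}$ is a model of $\rcastar$, and ``definable'' means
definable in $\m$ unless we say otherwise. Tuples of fixed length are coded by
iterating $\tuple{x,y}=(x+y)^2+x$. A relation or function is said to belong to
$\X$ if the corresponding set of codes does. By $\Delta^0_1$ comprehension, for
$A\in\X$ and $R\subseteq A^k$,
\begin{equation}\label{eq:ca}
R\in\X \quad\text{iff}\quad
R \text{ and } A^k\setminus R \text{ are both $\Sigma^0_1$-definable.}
\end{equation}
The finite pigeonhole principle holds in $\m$: no function in $\X$ maps $[0,b]$
injectively into $[0,b)$.

As shown in \cite{SS}, $\m$ satisfies \emph{collection} for $\Sigma^0_1$ formulas
$\varphi$:
\[
\forall x\le m\ \exists y\ \varphi(x,y)\ \rightarrow\
\exists t\ \forall x\le m\ \exists y<t\ \varphi(x,y).
\]
Indeed, by merging existential quantifiers we may take $\varphi$ to be bounded.
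Let $g(x)$ be the least witness for $x\le m$. The relation $g(x)\le g(x')$ on
$[0,m]$ is in $\X$ by (\ref{eq:ca}), so bounded induction on $k\le m$ shows that
$g$ attains a maximum on $[0,k]$. Take $k=m$.

It follows that the $\Sigma^0_1$-definable relations are closed under bounded
universal quantification, as well as under $\wedge$, $\vee$ and existential
quantification.

A \emph{cut} is an initial segment of $M$ that contains $0$ and is closed under
successor. It is \emph{proper} if it is not $M$, a \emph{$\Sigma^0_1$-cut} if it
is $\Sigma^0_1$-definable, and \emph{exponential} if it is closed under
$x\mapsto 2^x$. An exponential cut is closed under all terms, since
$x+y\le 2^{\max(x,y)}$, $xy\le 2^{x+y}$ and $x^y\le 2^{xy}$.

We identify a binary string $\sigma$ with the number whose binary expansion is
$1\sigma$. Strings of length $n$ then lie in $[2^n,2^{n+1})$, so a string belongs
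to an exponential cut exactly when its length does. The length, the bits
$\sigma(i)$ and the initial segments $\sigma\res n$ have bounded definitions,
and so mean the same in such a cut as in $M$.

Finally, let $\bba=\tuple{A,f,c}$, where $A,f\in\X$, $f\colon A\to A$ and
$c\in A$. For a second-order sentence $\psi$, the statement ``$\bba\models\psi$''
is evaluated in $\m$ by letting individual variables range over $A$ and $k$-ary
relation variables over those $R\subseteq A^k$ that belong to $\X$. Quantifiers
over functions are read as quantifiers over their graphs.

\section{Decidability on a cut}

In this section, $J$ is a proper exponential $\Sigma^0_1$-cut and $b$ is an
element of $M\setminus J$. Thus $J\subseteq[0,b)$.

\begin{definition}
A relation $Q\subseteq J^k$ is \emph{decidable on $J$} if both $Q$ and
$J^k\setminus Q$ are $\Sigma^0_1$-definable in $\m$. We write $\D$ for the family
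of subsets of $J$ that are decidable on $J$.
\end{definition}

The code of a $k$-tuple is in $J$ exactly when all its entries are, and being the
code of a $k$-tuple is a bounded property. Hence $Q\subseteq J^k$ is decidable on
$J$ if and only if its set of codes is in $\D$. In other words, the relations
decidable on $J$ are precisely the relations of the structure $\tuple{J,\D}$.

Choose a bounded formula $\theta$ such that $J=\{x:\exists w\,\theta(x,w)\}$.
Following \cite{KY}, put
\[
A=\{\tuple{x,w}:\theta(x,w)\wedge\forall v<w\ \neg\theta(x,v)\},
\qquad p(\tuple{x,w})=x.
\]
Then $A\in\X$. Least witnesses exist by bounded induction, so $p$ is a bijection
from $A$ onto $J$. Its graph has a bounded definition. Define $c\in A$ and
$f\colon A\to A$ by
\[
p(c)=0,\qquad p(f(a))=p(a)+1.
\]
The graph of $f$ also has a bounded definition, so $\bba=\tuple{A,f,c}$ is a
structure in $\m$.

\begin{lemma}\label{lem:copy}
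The structure $\bba$ has the following properties.
\begin{itemize}
\item[(a)] For each second-order sentence $\psi$, the statement
``$\bba\models\psi$'' holds in $\m$ if and only if
``$\tuple{\bbn,S,0}\models\psi$'' holds in $\tuple{J,\D}$.
\item[(b)] No injection from $M$ into $A$ belongs to $\X$.
\end{itemize}
\end{lemma}

\begin{proof}
The map $p$ is an isomorphism from $\bba$ onto $\tuple{J,S,0}$. Images and
preimages under $p$ of $\Sigma^0_1$-definable relations are
$\Sigma^0_1$-definable. By (\ref{eq:ca}), a relation $R\subseteq A^k$ therefore
belongs to $\X$ if and only if $p[R]$ is decidable on $J$. So $p$ matches the
ranges of the relation variables of each arity, and (a) follows by induction on
formulas.

If $g\in\X$ were an injection from $M$ into $A$, then $p\circ g$ would belong to
$\X$ by (\ref{eq:ca}) and would map $[0,b]$ injectively into $[0,b)$. This proves
(b).
\end{proof}

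\begin{lemma}\label{lem:wkl}
$\tuple{J,\D}\models\wklstar$.
\end{lemma}

\begin{proof}
The basic axioms are universal, so they hold in $J$.

\emph{Comprehension.} Consider a $\Sigma^0_1$ formula with parameters from
$\tuple{J,\D}$, written with negations only in front of atomic formulas. For each
set parameter $Y$ and term $s$, replace $s\in Y$ and $s\notin Y$ by $\Sigma^0_1$
formulas expressing in $\m$ that $s\in Y$ and that $s\in J\setminus Y$,
respectively. Restrict the free variables and the unbounded existential
quantifiers to $J$. Terms and bounded quantifiers mean the same in $J$ as in $M$,
so the new formula defines in $\m$ the relation that the old one defines in
$\tuple{J,\D}$. By the closure properties from Section 1, this relation is
$\Sigma^0_1$-definable in $\m$.

Thus, if a subset of $J$ and its complement in $J$ are both
$\Sigma^0_1$-definable in $\tuple{J,\D}$, then the subset belongs to $\D$. This
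is $\Delta^0_1$ comprehension.

\emph{Induction.} In view of comprehension, it is enough to consider a set
$Y\in\D$ that contains $0$ and is closed under successor. Let $n\in J$. Both
$Z=Y\cup\{x\in M:x>n\}$ and its complement $(J\setminus Y)\cap[0,n]$ are
$\Sigma^0_1$-definable, so $Z\in\X$. Bounded induction in $\m$ gives $Z=M$, and
hence $n\in Y$.

\emph{Weak K\"onig's lemma.} Let $T\in\D$ be a binary tree with nodes of every
length in $J$. We claim that some string $\sigma\in M$ of length $b$ has
$\sigma\res n\in T$ for all $n\in J$. Otherwise,
\begin{equation}\label{eq:exit}
\text{for every $\sigma$ of length $b$ there is $a\in A$ such that }
\sigma\res p(a)\in J\setminus T.
\end{equation}
These strings all lie below $2^{b+1}$, and $J\setminus T$ is
$\Sigma^0_1$-definable. By collection, there is $t\in M$ such that $a$ can always
be chosen below $t$ in (\ref{eq:exit}). The set $\{p(a):a\in A,\ a<t\}$ is
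nonempty, lies below $b$ and has a bounded definition, so it has a greatest
element $m$. Since $m\in J$, there is $\tau\in T$ of length $m$. Pad $\tau$ with
zeros to a string $\sigma$ of length $b$. For every $a\in A$ below $t$, the
string $\sigma\res p(a)$ is an initial segment of $\tau$ and so belongs to $T$.
This contradicts the choice of $t$.

For $\sigma$ as in the claim, the sets $\{i\in J:\sigma(i)=1\}$ and
$\{i\in J:\sigma(i)=0\}$ are both $\Sigma^0_1$-definable. The first of them is
therefore in $\D$, and it is a branch of $T$.
\end{proof}

\begin{remark}
By the Chong--Mourad lemma, $\D$ is in fact the family of coded subsets of $J$.
So $\tuple{J,\D}$ is the model used in \cite{KY}, although nothing in our proof
depends on knowing this.
\end{remark}

\section{Characterizations: recovering induction}

We now turn to the main theorem.

\begin{restated}
Suppose that $\psi$ is a second-order sentence whose nonlogical symbols are a
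unary function symbol $f$ and a constant $c$, and that
``$\tuple{\bbn,S,0}\models\psi$'' is a theorem of $\wklstar$. Then $\rca$ follows
from $\rcastar$ together with the statement ``whenever
$\tuple{A,f,c}\models\psi$, the set $A$ is in bijection with $\bbn$''.
\end{restated}

The results of Section 2 will rule out proper exponential $\Sigma^0_1$-cuts. The
next lemma says that this suffices.

\begin{lemma}\label{lem:cut}
If $M$ is the only exponential $\Sigma^0_1$-cut, then $\m$ satisfies $\Sigma^0_1$
induction.
\end{lemma}

\begin{proof}
Write $2_x=y$ for the $\Sigma^0_1$ statement that there is a sequence
$s_0,\dots,s_x$ with $s_0=1$, $s_{i+1}=2^{s_i}$ for $i<x$, and $s_x=y$. By
bounded induction along such sequences, $x\mapsto 2_x$ is a strictly increasing
partial function. Its domain $L$ is a $\Sigma^0_1$-cut, because such a sequence
can be truncated or extended by one term. We show that
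\begin{equation}\label{eq:least}
\text{every $\Sigma^0_1$-cut contains $L$.}
\end{equation}
Given a $\Sigma^0_1$-cut $K$, consider
\[
\{y:\exists x\in K\cap L\ (y\le 2_x)\}.
\]
This is an exponential $\Sigma^0_1$-cut, since $y\le 2_x$ implies
$y+1\le 2^y\le 2_{x+1}$. Hence it is $M$. So for each $z\in L$ there is
$x\in K\cap L$ with $2_z\le 2_x$. Then $z\le x$ and $z\in K$, which proves
(\ref{eq:least}).

Applying (\ref{eq:least}) to the $\Sigma^0_1$-cut $\{x:2x\in L\}$, we see that
$L$ is closed under doubling. This makes $\{x:2^x\in L\}$ a $\Sigma^0_1$-cut too,
and applying (\ref{eq:least}) to it shows that $L$ is exponential. Therefore
$L=M$, and by (\ref{eq:least}) no $\Sigma^0_1$-cut is proper.

Now suppose that a $\Sigma^0_1$ formula $\varphi$ holds of $0$ and is preserved
by successor. Then $\{x:\forall y\le x\ \varphi(y)\}$ is a cut, and it is
$\Sigma^0_1$-definable by collection. So it is $M$, and $\varphi$ holds
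everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\m$ be a model of $\rcastar$ in which every model of $\psi$ is in bijection
with $\bbn$. Suppose that $\m$ has a proper exponential $\Sigma^0_1$-cut $J$, and
form $\D$ and $\bba$ as in Section 2. By Lemma \ref{lem:wkl} and the hypothesis
on $\psi$, the statement ``$\tuple{\bbn,S,0}\models\psi$'' holds in
$\tuple{J,\D}$. By Lemma \ref{lem:copy}, $\m$ then regards $\bba$ as a model of
$\psi$ that is not in bijection with $\bbn$, a contradiction.

So there is no such $J$, and Lemma \ref{lem:cut} gives $\m\models\rca$. Since
$\m$ was arbitrary, the result follows by the completeness theorem.
\end{proof}

\begin{remark}
The proof only requires an injection from $\bbn$ into each model of $\psi$. It
also covers the variant for $\tuple{\bbn,\le,+,\cdot,0,1}$ mentioned in
\cite{KY}: one pulls the additional structure back along $p$, just as we did with
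the successor function.
\end{remark}

\begin{thebibliography}{FKWY21}

\bibitem[CM90]{CM}
C.~T. Chong and K.~J. Mourad, \emph{The degree of a $\Sigma_n$ cut},
Ann. Pure Appl. Logic \textbf{48} (1990), 227--235.

\bibitem[FKK21]{FKK}
M.~Fiori-Carones, L.~A. Ko{\l}odziejczyk, and K.~W. Kowalik,
\emph{Weaker cousins of Ramsey's theorem over a weak base theory},
Ann. Pure Appl. Logic \textbf{172} (2021), arXiv:2105.11190.

\bibitem[FKWY21]{FKWY}
M.~Fiori-Carones, L.~A. Ko{\l}odziejczyk, T.~L. Wong, and K.~Yokoyama,
\emph{An isomorphism theorem for models of Weak K\"onig's Lemma without
primitive recursion}, arXiv:2112.10876, 2021.

\bibitem[H\'aj93]{Haj}
P.~H\'ajek, \emph{Interpretability and fragments of arithmetic},
Arithmetic, Proof Theory, and Computational Complexity,
Oxford University Press, 1993, pp.~185--196.

\bibitem[HP93]{HP}
P.~H\'ajek and P.~Pudl\'ak, \emph{Metamathematics of first-order arithmetic},
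Springer, 1993.

\bibitem[KKY23]{KKY}
L.~A. Ko{\l}odziejczyk, K.~W. Kowalik, and K.~Yokoyama,
\emph{How strong is Ramsey's theorem if infinity can be weak?},
J. Symb. Log. \textbf{88} (2023), arXiv:2011.02550.

\bibitem[Kow25]{Kow}
K.~W. Kowalik, \emph{A non-speedup result for the chain-antichain principle over
a weak base theory}, arXiv:2510.00323, 2025.

\bibitem[KS26]{KS}
L.~A. Ko{\l}odziejczyk and M.~Sun, \emph{The cohesive and stable Ramsey theorems
and proof size over a weak base theory}, arXiv:2604.01808, 2026.

\bibitem[KY15]{KY}
L.~A. Ko{\l}odziejczyk and K.~Yokoyama, \emph{Categorical characterizations of
the natural numbers require primitive recursion},
Ann. Pure Appl. Logic \textbf{166} (2015), 219--231, arXiv:1410.3649.

\bibitem[Sim09]{Sim}
S.~G. Simpson, \emph{Subsystems of second order arithmetic}, second ed.,
Cambridge University Press, 2009.

\bibitem[SS86]{SS}
S.~G. Simpson and R.~L. Smith, \emph{Factorization of polynomials and
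$\Sigma^0_1$ induction}, Ann. Pure Appl. Logic \textbf{31} (1986), 289--306.

\bibitem[SY13]{SY}
S.~G. Simpson and K.~Yokoyama, \emph{Reverse mathematics and Peano categoricity},
Ann. Pure Appl. Logic \textbf{164} (2013), 284--293.

\end{thebibliography}

\end{document}
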